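\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\allowdisplaybreaks

\begin{document}

\title[The Ant Random Walk on Infinite Graphs]{The Ant Random Walk on Infinite Graphs:\\ Neither Trapped nor Transient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 60K37, 05C81}
\keywords{Reinforced random walk, ant random walk, trapping, configuration model}

\begin{abstract}
The Ant RW crosses a directed edge with a weight that is exponential in the net number of its earlier crossings. Erhard, Franco and Reis showed that it ends up turning around a single circuit on finite graphs other than trees and on $\bb Z^d$, $d\geq2$. They conjectured that on any infinite graph it is either trapped in this way or escapes to infinity. We disprove the conjecture, for every strength of reinforcement and on graphs of bounded degree. We construct subgraphs of a Euclidean lattice on which, with probability arbitrarily close to one, the walk has infinite range and visits some vertex infinitely often. We also extend the trapping theorem to graphs of bounded degree that have circuits on a logarithmic scale around every vertex, and show that this scale is of the right order.
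\end{abstract}

\maketitle

\section{Introduction}

Army ants that lose their trail may start to follow their own pheromone around a closed loop, known as an ant mill. Erhard, Franco and Reis \cite{EFR} modelled this by a walk, the \emph{Ant RW}, for which crossing an edge makes that direction more attractive and the opposite direction less so. Their main theorem says that the mill forms almost surely on every finite connected graph containing a circuit, and on $\bb Z^d$ for $d\geq 2$. Erhard and Reis \cite{ER} later treated several walkers and a class of superlinear weights on finite graphs.

For strong reinforcement of undirected edges the geometry of an infinite graph plays almost no role. Limic and Tarr\`es \cite{LT} proved that a nondecreasing, reciprocally summable weight localises the walk on one edge of any graph of bounded degree; see also Cotar and Thacker \cite{CT}. The Ant RW is different, because it can run away along a half-line. It was conjectured in \cite{EFR} that running away is the only obstruction to their theorem: on every infinite graph, the walk should be either trapped or transient.

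The purpose of this work is to show that there is a third behaviour, even when the degrees are bounded. The ant may come back forever, along loops that become longer and longer.

The difficulty is that each return closes a loop and reinforces it, and this is exactly how traps form. Since the graph is undirected, we also cannot prescribe the direction in which a part of it is used. Most of our effort goes into building finite undirected graphs that the walk traverses in one direction only, however often it enters them. We use Rubin's exponential clocks \cite{Davis}, switchings for random graphs of large girth as in McKay, Wormald and Wysocka \cite{MWW}, and martingale counts in the spirit of Wormald's differential equation method \cite{W}.

\textbf{Organization of the paper.}
Section~\ref{s2} contains the model, the results and an outline of the argument. In Section~\ref{s3} we deduce Theorem~\ref{main} from the existence of the one-directional graphs, which are built in Section~\ref{s4}. Proposition~\ref{log} is proved in Appendix~\ref{app}.

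\section{Statements}\label{s2}

Let $G$ be a connected, locally finite, undirected graph, let $o$ be a vertex and let $\beta\in(0,\infty)$. The \emph{crossing number} $c_n(x,y)$ is the number of jumps from $x$ to $y$ up to time $n$, minus the number of jumps from $y$ to $x$. The Ant RW is defined by $X_0=o$ and
\[
\bb P(X_{n+1}=y\mid X_0,\dots,X_n)\;=\;\frac{e^{\beta c_n(X_n,y)}}{\sum_{y'\sim X_n}e^{\beta c_n(X_n,y')}}\,,\qquad y\sim X_n\,.
\]
Let $\mc T$ be the event that, from some time on, the walk turns around one directed circuit. By \cite[Theorem~2.2]{EFR}, $\bb P(\mc T)=1$ if $G$ is finite and not a tree, or if $G=\bb Z^d$ with $d\ge2$. The conjectured extension \cite[Conjecture~2.3]{EFR} is that every infinite $G$ satisfies
\begin{equation}\label{conj}
\bb P\big(\mc T\cup\{\dist(o,X_n)\to\infty\}\big)\;=\;1\,.
\end{equation}

We begin with a sufficient condition for trapping, obtained by adapting the argument of \cite{EFR} for $\bb Z^d$. Let $\rad(v)$ be the least radius of a ball around $v$ that contains a circuit.

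\begin{proposition}\label{log}
For all $\beta>0$ and $\Delta\geq3$ there is $c>0$ with the following property. If $G$ is infinite, has degrees at most $\Delta$, and $\rad(v)\leq c\log\dist(o,v)$ for all but finitely many $v$, then $\bb P(\mc T)=1$. This fails if $c$ is replaced by a large constant.
\end{proposition}

In particular, the walk is almost surely trapped on every quasi-transitive graph that is not a tree. Our main result is that \eqref{conj} is nevertheless false.

\begin{theorem}\label{main}
For every $\beta\in(0,\infty)$ there is $N=N(\beta)$ such that, for every $\varepsilon>0$, there are an infinite connected subgraph $G$ of $\bb Z^N$ and a vertex $o$ for which the Ant RW on $G$ satisfies
\[
\bb P\Big(\liminf_{n\to\infty}\dist(o,X_n)<\infty\,,\ \limsup_{n\to\infty}\dist(o,X_n)=\infty\Big)\;\geq\;1-\varepsilon\,.
\]
In particular, the probability in \eqref{conj} is at most $\varepsilon$.
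\end{theorem}

The degree bound does not depend on $\varepsilon$. No graph allows $\varepsilon=0$. Indeed, if $G$ has a circuit, then $\bb P(\mc T)>0$ by the estimate in Appendix~\ref{app}. On an infinite tree, the walk is the transient Markov chain with conductance $e^{\beta k}$ on the edges of level $k$.

\subsection{Idea of the proof}
A long path that has been traversed once is almost impossible to traverse backwards. Joining small graphs by long paths, we may therefore work with a walk that orients edges for good when it first crosses them.

One such small graph, the \emph{ratchet}, has two sides. It favours neither on the first visit, but later visits are biased. A tree of ratchets can thus separate a first visitor from a persistent stream. We call it a \emph{filter}.

A \emph{valve} is a funnel of ratchets and vertices of large degree, joined at random. The bias of persistent streams towards the narrow end prevents trapping. The bias of second visits makes the proportion of used edges small at the wide end, so the walk is unlikely to find an entrance from the inside.

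Finally, we take one chain of valves leading away from $o$ and another leading back. Filters divert the walk from the first chain to the second. Every excursion is diverted somewhere, but each filter diverts only finitely many.

\subsection{Open problems}
Our degree bound is large and depends on $\beta$. We do not know whether \eqref{conj} can fail on graphs of maximal degree three, or on planar graphs.

\section{Proof of Theorem~\ref{main}}\label{s3}

Fix $\beta$ and put
\[
\lambda=e^{-\beta},\qquad W(c)=\max\{\lambda^{-c}-\lambda^{c+1},0\},\qquad w=W(0)=1-\lambda,\qquad r=W(1)/w\,.
\]
Thus $W(c)=0$ for $c\leq-1$. A \emph{clock} is a pure birth process with successive rates $W(0),W(1),\dots$; it explodes in finite time.

We use two kinds of \emph{units}, which are graphs with half-edges called \emph{ports}. A \emph{hub} is a single vertex with at least three ports. A \emph{ratchet} consists of two vertices joined by an inner edge. One of them carries $a\geq4$ \emph{upper} ports and the other carries two \emph{lower} ports. A \emph{network} is obtained from countably many units by pairing ports of different units into edges, called \emph{wires}.

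The \emph{one-way walk} on a network starts at a hub. It moves like the Ant RW, except that a wire with crossing number $c$ has weight $W(c)$ instead of $\lambda^{-c}$. Hence no wire is crossed in both directions.

\begin{lemma}\label{wires}
Given a network and $\varepsilon>0$, there are numbers $\ell_e$ with the following property. Replace each wire $e$ by a path of length at least $\ell_e$. Then the Ant RW, observed at the successive distinct network vertices that it visits, can be coupled to agree forever with the one-way walk with probability at least $1-\varepsilon$.
\end{lemma}

A \emph{visit} to a unit lasts from the entry through one port until the exit through another. The \emph{state} of a unit between visits is the list of crossing numbers at its ports. The law of the exit depends only on the state and the entry port. We may therefore study a finite piece of a network on its own, by \emph{feeding} it one walker after another. A \emph{feeding rule} either stops or chooses the next entry among the unpaired ports not yet used as exits. It may depend on earlier entries and exits and on independent randomness.

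Feed a new ratchet forever through the port $p$. Let $P_1(p,q)$ be the probability that the first walker leaves through $q$, and $P_\infty(p,q)$ the probability that infinitely many do. The \emph{descent} of a visit is $1$ if it goes from an upper to a lower port, $-1$ in the reverse case, and $0$ otherwise. Let $g_{pq}(p')$ be the expected descent of a second visit entering at $p'$, after a first visit from $p$ to $q$. Define
\begin{equation}\label{sigma}
b_{pq}=r\,g_{pq}(p)+\sum_{p'\neq p,q}g_{pq}(p')\,,\qquad \sigma=\sum_{p\neq q}P_1(p,q)\,b_{pq}\,.
\end{equation}

\begin{lemma}\label{ratchet}
The following hold if $a$ is large enough.
\begin{enumerate}
\item[(i)] The sum of $P_1(p,q)$ over upper $p$ and lower $q$ equals its sum over lower $p$ and upper $q$. We denote the common value by $\mu>0$.
\item[(ii)] Under constant feeding through $p$, almost surely exactly one exit is used infinitely often, and $P_\infty(p,q)>0$ for $q\ne p$. The sum $\mu_\downarrow$ of $P_\infty(p,q)$ over upper $p$ and lower $q$ exceeds its sum $\mu_\uparrow$ over lower $p$ and upper $q$.
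\item[(iii)] $\sigma>0$.
\end{enumerate}
\end{lemma}

Fix such an $a$. The main step of the proof is the next proposition. It is essential there that $D$ does not depend on $D'$.

\begin{proposition}\label{valve}
There are integers $d\geq3$ and $\Delta\geq\max\{d,a+1\}$, depending only on $\beta$, with the following property. For every $\varepsilon>0$ there is a positive multiple $D$ of $d$ such that, for every positive multiple $D'$ of $d$, there is a random finite network, called a \emph{valve}, satisfying:
\begin{enumerate}
\item[(i)] its degrees are at most $\Delta$, and its unpaired ports are $D'$ \emph{inputs} and $D$ \emph{outputs};
\item[(ii)] under any feeding rule that uses only inputs, with probability at least $1-\varepsilon$ all the walkers leave the valve, and do so through outputs.
\end{enumerate}
\end{proposition}

The two lemmas are proved below and the proposition in Section~\ref{s4}. We first deduce the theorem.

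\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Filters.} One of $\mu_\downarrow,\mu_\uparrow$ differs from $\mu$. So there is a port $p$ for which the probabilities $\pi_1$ and $\pi_\infty$ of changing side, under $P_1(p,\cdot)$ and $P_\infty(p,\cdot)$, are different. A \emph{filter} is a complete tree of ratchets of depth $m$. Each ratchet is entered through $p$, and its other $a+1$ ports lead to its children or, in the last generation, are \emph{leaves}. Mark a leaf if the proportion of side changes on the way to it is closer to $\pi_1$ than to $\pi_\infty$.

Feed the root forever. The side changes of the first walker are independent with mean $\pi_1$. Exactly one leaf is used infinitely often, and the side changes on the way to it are independent with mean $\pi_\infty$. Hence, with probability tending to one as $m\to\infty$,
\begin{equation}\label{filter}
\begin{gathered}
\text{the first walker takes a marked leaf,}\\
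\text{and only finitely many walkers take marked leaves.}
\end{gathered}
\end{equation}

\emph{The network.} We may assume $\varepsilon<1$. For $k\geq1$ let $\varepsilon_k=2^{-k}\varepsilon/6$, and let $D_k$ be the number of outputs given by Proposition~\ref{valve} for $\varepsilon_k$. Take $D_k$ filters, said to be of stage $k$, in each of which \eqref{filter} fails with probability at most $\varepsilon_k/D_k$. Take independent valves $O_k$ and $I_k$ with error $\varepsilon_k$ and $D_k$ outputs, and a hub $o$ of degree $d$. Join
\begin{itemize}
\item the outputs of $O_k$ to the roots of the filters of stage $k$;
\item their unmarked leaves to inputs of $O_{k+1}$;
\item their marked leaves, and the outputs of $I_{k+1}$, to inputs of $I_k$;
\item the outputs of $I_1$, and the ports of $o$, to inputs of $O_1$.
\end{itemize}
The required numbers of inputs are multiples of $d$, and they are known before the valves are chosen.

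Run the one-way walk from $o$. Until some valve fails, valves are entered only through inputs and filters only through roots. So with probability at least $1-3\sum_k\varepsilon_k=1-\varepsilon/2$, no valve fails and all visited filters satisfy \eqref{filter}.

On this event, a walker entering $O_1$ proceeds through $O_2,O_3,\dots$ until it takes a marked leaf. This happens at the latest in the first filter that has not been visited before. It then returns through $I_k,\dots,I_1$ to $O_1$. Thus $O_1$ is entered infinitely often. Each stage diverts the walk only finitely often, so by induction every $O_k$ is entered infinitely often. Fix a realisation of the valves for which this has probability at least $1-\varepsilon/2$. Keep the component of $o$, and apply Lemma~\ref{wires} with $\varepsilon/2$. This gives a graph with the required behaviour.

\emph{Embedding.} Let $N=2\Delta+3$, and let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis. Place the network vertices on the first axis, the two vertices of each ratchet being adjacent. Colour the wires with $2\Delta$ colours so that wires sharing a vertex have different colours. Realise a wire of colour $k$ from $x$ to $x'$ by the successive straight moves
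\[
\mathbf e_{k+3}\,,\quad m\mathbf e_2\,,\quad \mathbf e_3\,,\quad x'-x\,,\quad-\mathbf e_3\,,\quad-m\mathbf e_2\,,\quad-\mathbf e_{k+3}\,,
\]
with a different $m$ for each wire. These paths have disjoint interiors, which avoid the first axis, and they can be made as long as Lemma~\ref{wires} requires.
\end{proof}

\subsection{Proof of Lemma~\ref{wires}}
Whenever the Ant RW is at a network vertex, the crossing number is constant along each of the paths. Inside a path of length $\ell$ entered with crossing number $c$, the forward weight is $\lambda^{-c}$ and the backward weight is $\lambda^{c+1}$. An unsuccessful attempt to traverse the path changes no crossing number. By the gambler's ruin formula, the observed walk therefore gives this wire the weight
\[
W_\ell(c)=\frac{\lambda^{-c}}{1+q+\dots+q^{\ell-1}}\,,\qquad q=\lambda^{2c+1}\,.
\]
For $c\geq0$ we have $0\le W_\ell(c)-W(c)\leq\lambda^{-c}q^\ell$, and for $c<0$ we have $W_\ell(c)\leq\lambda q^{1-\ell}$. In both cases $0\leq W_\ell(c)-W(c)\leq\lambda^\ell$.

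Run both walks in continuous time, with the weights as jump rates. They can be coupled so that they separate at rate at most $\delta_x=\sum_{e\ni x}\lambda^{\ell_e}$ while at $x$. Let $\Lambda_x$ be the total time that the one-way walk spends at $x$. The probability of separating is at most $\sum_x\bb E[1-e^{-\delta_x\Lambda_x}]$, so it suffices to show that $\Lambda_x<\infty$ almost surely.

Generate the departures from $x$ along each wire by a clock. It runs while the walk is at $x$, and is ignored if the wire gets crossed towards $x$. If some wire at $x$ is never crossed towards $x$, the explosion time of its clock bounds $\Lambda_x$. This covers all hubs and at least one vertex of each ratchet.

In the remaining case, $x$ is never left along a wire, and the other vertex $x'$ of its ratchet has $\Lambda_{x'}<\infty$. Jumps from $x'$ to $x$ then have rate at most one, so there are finitely many. After the $k$-th arrival at $x$ along a wire, the inner edge has weight $\lambda^{1-k}$, so the corresponding holding times are summable. Hence $\Lambda_x<\infty$. \qed

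\subsection{Proof of Lemma~\ref{ratchet}}
Consider a walker that has just entered a ratchet. Let $\alpha$ and $B$ be the total weights of the wires on its own side and on the far side. Let $c$ be the crossing number of the inner edge towards the far side. Crossing that edge and returning changes nothing, so the walker leaves on the far side with probability
\begin{equation}\label{rho}
\frac{\rho}{\alpha+\rho}\,,\qquad\text{where}\quad\rho=\frac{\lambda^{-c}B}{B+\lambda^{c+1}}\,.
\end{equation}
Given the side, the exit is chosen proportionally to the weights.

\smallskip
(i) Take $c=0$, and $(\alpha,B)=((a-1)w,2w)$ or $(w,aw)$. Both sums equal $\mu=2a/(a(1+w)+\lambda)$.

\smallskip
(ii) Under constant feeding, the choices on the far side form an urn generated by independent clocks. Let $B_c$ be its total weight after $c$ choices. Given this urn, the inner edge competes with the clocks of the near side as a birth process with rates $\rho_c=\lambda^{-c}B_c/(B_c+\lambda^{c+1})\in[w\lambda^{-c},\lambda^{-c}]$. All explosion times are finite, have no atoms, and can be arbitrarily small. This gives the first two assertions.

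Let $\bb E_k$ refer to $k$ independent clocks and let $\zeta$ be their first explosion time. Let $Z(s)$ be the total number of rings by time $s$, and $Z^*(s)$ the number of rings of the clock that explodes first. The law of a birth process with rates $\rho_c$ has density
\[
\prod_{c\geq0}\frac{\rho_c}{W(c)}\,e^{-(\rho_c-W(c))\xi_c}
\]
with respect to that of a clock with holding times $\xi_c$, because $\sum_c|\rho_c/W(c)-1|<\infty$. Put $\theta=\prod_{c\geq0}(1-\lambda^{2c+1})$.

For a lower entry port, the inner edge has one competitor. Raising $\rho_c$ to $\lambda^{-c}=W(c)+\lambda^{c+1}$ increases its chance to explode first. The density formula and symmetry give
\[
\mu_\uparrow\;\leq\;\theta^{-1}\,\bb E_2\Big[e^{-\int_0^\zeta\lambda^{Z^*(s)+1}ds}\Big]\,.
\]
For an upper entry port it has $a-1$ competitors, and $\rho_c-W(c)\leq1$. In the same way,
\[
\mu_\downarrow\;\geq\;\theta^{-1}\,\bb E_2\Big[\prod_{c\ge0}\frac{B_c}{B_c+\lambda^{c+1}}\Big]\bb E_a[e^{-\zeta}]
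\;=\;\theta^{-1}\,\bb E_2\Big[e^{-\int_0^\zeta\lambda^{Z(s)+1}ds}\Big]\bb E_a[e^{-\zeta}]\,.
\]
The equality holds because, given the order of the rings, the holding times are independent exponentials with rates $B_c$. Now $Z\geq Z^*$, and with positive probability the inequality is strict on an interval. Since $\bb E_a[e^{-\zeta}]\to1$ as $a\to\infty$, we get $\mu_\downarrow>\mu_\uparrow$ for large $a$.

\smallskip
(iii) Write $V=W(1)=\lambda^{-1}-\lambda^2$. Suppose first that $p$ and $q$ are both upper, and put $U=V+(a-2)w$ and $u=2w/(1+w)$. By \eqref{rho},
\[
w\,b_{pq}=\frac{uV}{U+u}+\frac{u(a-2)w}{U-w+u}-\frac{uU}{U-w+u}=-\frac{uwV}{(U+u)(U-w+u)}\,.
\]
These pairs have total $P_1$-mass at most $a$, so they contribute $O(1/a)$ to $\sigma$. For pairs that are upper--lower, lower--upper and lower--lower, \eqref{rho} shows that $w\,b_{pq}$ converges as $a\to\infty$ to, respectively,
\begin{gather*}
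b_1=\frac1\lambda-\frac{\lambda^2}{1+\lambda w}-\frac{\lambda w}{\lambda+V}\,,\qquad
b_2=\frac{\lambda w}{1+w}-\frac{V}{1+\lambda w}-w\,,\\
b_3=\frac{V}{V+\lambda}-\frac{V}{1+V}\,.
\end{gather*}
The $P_1$-masses of these three classes are $\mu$, $\mu$ and $2-\mu$, which tend to $u$, $u$ and $uw$. Thus $\sigma\to u(b_1+b_2+wb_3)/w$. Finally,
\begin{align*}
\frac{b_1+b_2+wb_3}{\lambda w}
&=\frac1{1+w}+\frac1{1+\lambda-\lambda^3}-\frac{2\lambda}{1+\lambda^2w}-\frac{w}{1+\lambda w}\\
&=\frac{w^2}{1+\lambda^2w}\Big[\frac{w+\lambda^4}{(1+w)(1+\lambda-\lambda^3)}+\frac{\lambda w}{1+\lambda w}\Big]\,,
\end{align*}
which is positive. \qed

\section{Proof of Proposition~\ref{valve}}\label{s4}

Fix $1<\gamma<\gamma'<2$ and $z>1$ such that $z\gamma'\mu_\uparrow<\mu_\downarrow$. The letter $C$ denotes constants that depend only on $\beta,a,\gamma,\gamma',z$. In particular, they do not depend on the degrees of the hubs.

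\subsection{Two estimates for units}

\begin{lemma}\label{hub}
Let $\eta>0$ and let $k$ be large enough. Fix a port $e$ of a hub of degree $k$. Under any feeding rule, $e$ is used as an exit with probability at most $\eta$. It is used as an exit at least $K_k=\lceil(\log k)^2\rceil$ times with probability at most $(1+\eta)/k$.
\end{lemma}

\begin{proof}
We may assume that the rule never stops. Generate the exits by clocks, and let $\vartheta$ be the time of exit number $m=\lfloor k/\log k\rfloor$. Let $F$ be the distribution function of the explosion time of a clock. Let $\widetilde F$ be that of the time from its first ring to its explosion. Then $F$ is $1$-Lipschitz and $F(s)\leq w\int_0^s\widetilde F$.

Before $\vartheta$, at least $k_1=k-2m-1$ ports other than $e$ are unused. We can therefore arrange that, up to time $\vartheta$, the first exits through ports other than $e$ include the points of a Poisson process of rate $wk_1$. Each point carries an independent continuation of its clock, and all this is independent of the clock of $e$. The first explosion time $Y$ of these continuations satisfies $\vartheta\le Y$ and
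\[
\bb P(Y>s)=\exp\Big(-wk_1\int_0^s\widetilde F\Big)\leq e^{-k_1F(s)}\,.
\]
Let $\zeta'$ and $\zeta$ be the times of ring number $K_k$ and of the explosion of the clock of $e$. Then $F(\zeta)$ is uniform, and $\bb P(\zeta-\zeta'>k^{-2})\leq Ck^2\lambda^{K_k}=o(1/k)$. So the probability that $e$ is used $K_k$ times by time $\vartheta$ is at most
\[
\bb E\big[e^{-k_1F(\zeta')}\big]\leq e^{1/k}/k_1+o(1/k)=(1+o(1))/k\,.
\]

For small $s$ we have $F(s)\geq\exp(-C\log^2(1/s))$. To see this, require each of the first $h=\lceil C\log(1/s)\rceil$ holding times to be at most $s/(2h)$, and apply Markov's inequality to the sum of the others. Put $s_0=(\log k)^{-4}$. Outside an event of probability $o(1/k)$, we then have $\vartheta\leq s_0$, and at most $2ks_0$ ports have been used as exits by time $\vartheta$. In particular, $e$ is used by time $\vartheta$ with probability $o(1)$.

Outside the same event, some port has been used at least $(\log k)^3/3$ times by time $\vartheta$. Its clock explodes after a further time of mean at most $C\lambda^{(\log k)^3/3}$. If $e$ has been used fewer than $K_k$ times, its rate is at most $\lambda^{-K_k}$. It is then used after $\vartheta$ with probability $o(1/k)$. Both claims follow.
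\end{proof}

\begin{lemma}\label{product}
Consider finitely many distinct units of a fixed network, and a set of states for each. Suppose that the $i$-th unit reaches its set with probability at most $p_i$ under every feeding rule. Then, in the network, all of them reach their sets with probability at most $\prod_ip_i$.
\end{lemma}

\begin{proof}
Let $\varphi_i$ be the supremum over feeding rules of the probability of reaching the $i$-th set from the current state. Keep it equal to one once the set has been reached. A visit changes only the factor $\varphi_i$ of the visited unit, and does not increase it in mean. Hence $\prod_i\varphi_i$ is a supermartingale.
\end{proof}

\subsection{Construction of the valve}
The parameters $\eta,d,K,t_*,d'$ will be chosen in this order, with $d'>d$, and will depend only on $\beta$. We put $\Delta=\max\{d',a+1\}$. Next, $D$ is a large multiple of $2dd'$ depending on $\varepsilon$, and $L$ is large depending on $\varepsilon$ and $D'$. Finally we let $J\to\infty$.

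Put $n_{-J}=D/2$, and let $n_{j+1}$ be the least multiple of $dd'$ that is at least $\gamma n_j$. For large $D$ we have $\gamma\leq n_{j+1}/n_j\leq\gamma'$. We write $n=n_0$. It tends to infinity with $J$, and we assume $n\geq D'$.

For $-J\leq j\leq L$, \emph{layer} $j$ consists of $n_j$ ratchets and of hubs having $M_j$ ports in total, where
\[
M_j=an_j+2n_{j+1}\quad(j<L)\,,\qquad M_L=an_L+D'\,.
\]
The hubs have degree $d$, except in layer $0$, where they have degree $d'$. The hub ports of layer $j$ are matched bijectively with the upper ports of layer $j$ and the lower ports of layer $j+1$. For $j=L$, the latter are replaced by $D'$ labels, which designate the inputs. All these wires have \emph{height} $j$. The lower ports of layer $-J$ are the outputs, and have height $-J-1$.

The length of a cycle of units is its number of hubs. Call the matching \emph{admissible} if, for all $j$, every cycle through a hub of layer $j$ has length greater than $s_j=\sqrt{\log n_j}$. We choose it uniformly among the admissible ones.

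\begin{lemma}\label{switch}
For large $D$, admissible matchings exist. Condition on any set of wires, and suppose that $m>\sqrt{n_j}$ wires of height $j$ remain unrevealed. Then any given unrevealed pair of height $j$ is a wire with probability at most $1/(m-\sqrt{n_j})$.
\end{lemma}

\begin{proof}
Let $e$ be a wire of height $j$. For large $D$, at most $\sqrt{n_j}$ wires are within distance $10s_j$ of $e$ in the graph of units. Take a wire $e'$ of height $j$ farther away, and exchange the hub ends of $e$ and $e'$. New cycles are of two kinds. A cycle of the first kind contains an old path between $e$ and $e'$. Its length $\ell$ exceeds $5s_j$, and every layer $i$ that it meets has $s_i^2\leq s_j^2+\ell<\ell^2$, so it is allowed. A cycle of the second kind merges an old cycle through $e$ with one through $e'$. It is forbidden only if one of these two shorter cycles is forbidden.

If $e$ lies on a shortest forbidden cycle, the switching destroys that cycle and creates only longer forbidden ones. Iterating yields an admissible matching. Moreover, switchings preserve admissibility. Each admissible completion containing the given pair $e$ admits at least $m-\sqrt{n_j}$ switchings with unrevealed wires. Given $e$, the result determines the original matching and $e'$. The bound follows.
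\end{proof}

\subsection{Absence of traps}
Take $d$ and $d'$ large enough for Lemma~\ref{hub}. Choose $K\geq K_d$ so that a ratchet fed only through $p$ uses $q$ at least $K$ times with probability at most $P_\infty(p,q)+\eta$, for all $p,q$.

A \emph{route} of length $\ell\geq0$ is a path $h_0,x_1,h_1,\dots,x_\ell,h_\ell$ of distinct hubs $h_k$ and ratchets $x_k$. A \emph{closed route} is defined in the same way, but with $\ell\ge1$ and $h_\ell=h_0$. Either is \emph{busy} if each of its wires is eventually crossed at least $K$ times in its direction. For a wire leaving a hub of layer $0$ we also require $K_{d'}$ crossings.

Let $p_k$ and $q_k$ be the ports by which the route enters and leaves $x_k$. The hubs attached to the other ports of $x_k$ are its \emph{side hubs}. Call $x_k$ \emph{clean} if they are neither on the route nor attached to another of its ratchets. The \emph{weight} of the route is
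\[
\prod_{k=1}^\ell\frac{1+\eta}{\deg h_{k-1}}\ \prod_{k:\ x_k\text{ clean}}\big(P_\infty(p_k,q_k)+(a+1)\eta\big)\,.
\]
Given the matching, this bounds the probability that the route is busy. Indeed, for each clean ratchet of a busy route, either one of at most $a$ side hubs sends it a walker, or it uses $q_k$ at least $K$ times while being fed only through $p_k$. We sum over these alternatives and apply Lemmas~\ref{hub} and~\ref{product}. For the same reason, the bounds multiply for routes that are disjoint together with their side hubs.

\begin{lemma}\label{routes}
There are $\eta>0$ and $\kappa<1$, depending only on $\beta$, such that the following holds for large $D$. Let $i\leq j$ and $\ell\leq\lceil(\log n_i)^2\rceil$. The routes of length $\ell$ that start in layer $j$ and have all their hubs in layers $\geq i$ have expected total weight at most $Cn_jz^{j-i}\kappa^\ell$. For $i=j$, the corresponding closed routes have expected total weight at most $C\kappa^\ell$.
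\end{lemma}

\begin{proof}
Fix $h_0$ and generate a route as follows. At step $k$, choose a uniform port of $h_{k-1}$, reveal the ratchet $x_k$ behind it and all wires of $x_k$, and choose $q_k$ with law $P_\infty(p_k,\cdot)$. Kill the process if it repeats a unit, reaches an input, or leaves the permitted layers. The expected total weight is the expectation, on survival, of a product of $\ell$ factors. They are at most $1+C\eta$ for clean ratchets and at most $C$ for the others.

Call a step a \emph{coincidence} if a newly revealed wire of $x_k$ leads to a hub already seen. By Lemma~\ref{switch}, this has conditional probability at most $C\Delta\ell/n_i$. Only coincidences make ratchets unclean, and each spoils at most $a+2$ of them. So the product is at most $(1+C\eta)^\ell$ times a factor $C$ for each coincidence.

By Lemma~\ref{switch} again, up to errors that vanish uniformly as $D\to\infty$, a step from layer $l$ goes down with probability $n_l\mu_\downarrow/M_l$ and up with probability at most $\gamma'n_l\mu_\uparrow/M_l$. It therefore multiplies the mean of $z^{\text{layer}}$ by at most
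\[
1-(z-1)\frac{n_l}{M_l}\Big(\frac{\mu_\downarrow}z-\gamma'\mu_\uparrow\Big)\leq1-\frac1C\,.
\]
For small $\eta$ and large $D$, the multiplier stays below some $\kappa<1$ when the above factors are included. As the last layer is at least $i$, the routes from $h_0$ contribute at most $z^{j-i}\kappa^\ell$. To close a route, the last ratchet must be attached to $h_0$, which has conditional probability at most $C\deg h_0/M_j$. Summing over $h_0$ gives both claims.
\end{proof}

If some walker never leaves the valve, the wires crossed infinitely often contain a busy closed route. Start it at a hub of its lowest layer $j$. Its length exceeds $s_j$. If it also exceeds $\lceil(\log n_j)^2\rceil$, consider only the initial part of that length. Lemma~\ref{routes} gives
\begin{equation}\label{notrap}
\bb P(\text{some walker never leaves})\leq C\sum_{j\geq-J}\big(\kappa^{s_j}+n_j\kappa^{(\log n_j)^2}\big)\leq\frac\varepsilon6
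\end{equation}
for large $D$, uniformly in $D'$, $J$ and $L$, since $n_j\geq\gamma^{j+J}D/2$.

\subsection{The role of layer \texorpdfstring{$0$}{0}}
It remains to prevent exits through inputs. We stop feeding if such an exit occurs. We first show that the large hubs of layer $0$ shield the positive layers from the rest of the valve.

A wire is \emph{fresh} until it is first crossed. A \emph{run} is a piece of trajectory that begins with the crossing of an input or a fresh wire, and ends with the next crossing of a fresh wire or an output. Consecutive runs of one walker thus share a wire. A run is \emph{initial} if it begins with an input. Let $R$ count the runs that end at height $\geq1$ and either are initial or begin at height $\leq0$. Let $A$ count the wires crossed from a hub of layer $0$ to a ratchet of layer $1$.

\begin{lemma}\label{cap}
Given $d$, $K$ and $\delta>0$, one can choose $d'$ so that the following holds for all large $D$ and all $D',L$. There is an event $\Omega$, depending only on the matching, such that $\bb P(\Omega)\geq1/2$ and
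\[
\bb P\big(\Omega\cap\{A+R>\delta n\}\big)\longrightarrow0\qquad\text{as }n\to\infty\,,
\]
uniformly in the feeding rule.
\end{lemma}

\begin{proof}
In this proof all routes have their hubs in layers $\geq1$. A \emph{source} is a hub that carries an input, or a hub of layer $1$ attached to a ratchet entered by one of the $A$ wires. Let $\mc S$ be the set of endpoints of busy routes from sources, including routes of length zero.

A run counted by $R$ has a final portion at heights $\geq1$, whose first wire leads to a source. Take the first wire of this portion that has been crossed fewer than $K$ times so far. Erasing loops shows that it is attached to a hub of $\mc S$ or to a ratchet next to one. Each wire is selected at most $K$ times, so $R\leq CdK|\mc S|$. It therefore suffices to obtain $A\leq\delta'n$ and $|\mc S|\leq6\delta'n$, for a given small $\delta'>0$.

We use the following moment bound. Suppose that $Y$ counts events, each associated with a set of units that meets at most $b$ of the sets. Suppose that events with disjoint sets occur jointly with probability at most the product of given numbers $p_\alpha$. Expand $Y^k$ and drop each event whose set meets an earlier one. This gives
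\begin{equation}\label{moment}
\bb E[Y^k]\leq\Big(\sum_\alpha p_\alpha+bk\Big)^k.
\end{equation}
If $b$ is fixed and $\sum_\alpha p_\alpha\leq cn$, it follows that $\bb P(Y>c'n)\to0$ for all $c'>c$, by letting $n\to\infty$ and then $k\to\infty$.

By Lemma~\ref{routes}, there is $\ell_0$, independent of $d'$, $D$ and $L$, such that the routes from layer $1$ with length in $(\ell_0,(\log n)^2]$ have expected total weight at most $\delta'n$. Let $\Omega$ be the event that their total weight is at most $2\delta'n$. Fix $\ell_1>\ell_0$. We count four classes of busy routes from sources.

\emph{From layer $1$, of length at most $\ell_0$.} There are at most $CA(Cd)^{\ell_0}$. By Lemmas~\ref{hub} and~\ref{product} and \eqref{moment}, for large $d'$ both this number and $A$ are at most $\delta'n$, with probability tending to one. This fixes $d'$.

\emph{From layer $1$, of length in $(\ell_0,\ell_1]$.} On $\Omega$, \eqref{moment} applied given the matching bounds their number by $3\delta'n$, with probability tending to one.

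\emph{From an input, of length at most $\ell_1$.} Their number is bounded as $n\to\infty$.

\emph{Of length greater than $\ell_1$.} By Lemma~\ref{routes}, with probability tending to one no busy route has length $\lceil(\log n)^2\rceil$. The shorter ones in this class have expected number at most $C_L\kappa^{\ell_1}n$, where $C_L$ does not depend on $\ell_1$ or $n$. So this class exceeds $\delta'n$ with probability at most $C_L\kappa^{\ell_1}/\delta'+o(1)$.

Letting $n\to\infty$ and then $\ell_1\to\infty$ concludes the proof.
\end{proof}

\subsection{The density of used wires}
We now reveal the matching only as the walk crosses fresh wires. The transition probabilities do not depend on unrevealed wires, so Lemma~\ref{switch} applies given the history. Time is measured in completed runs. The far end of a fresh wire is revealed at the beginning of the run that it starts.

For $1\leq j\leq L$, let $m_j$ be the current number of unrevealed wires of height $j$. We define increasing processes $\tau_j$ and $\iota_j$, starting from zero. When a non-initial run begins at height $j$, we add $1/m_j$ to $\tau_j$ if its first wire is crossed away from a hub, and to $\iota_j$ otherwise.

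Let $S$ be the first time at which an input is used as an exit, or the current value of $A+R$ exceeds $t_*^2n$, or some $\tau_j$ exceeds $t_*$.

\begin{lemma}\label{density}
If $d$ is large and then $t_*>0$ is small, depending only on $\beta$, the following holds for all $d'$ and all large $D$. For every $t'>0$ there is $L$ such that, with probability tending to one as $n\to\infty$, uniformly in the feeding rule,
\[
\max_{1\le j\le L}\tau_j\leq t_*/2\quad\text{and}\quad\tau_L\leq t'\qquad\text{up to and including time }S\,.
\]
\end{lemma}

Before proving this, we finish the construction.

\begin{proof}[Proof of Proposition~\ref{valve}]
Apply Lemma~\ref{cap} with $\delta=t_*^2$ and Lemma~\ref{density} with $t'=\varepsilon/(12D')$. As shown in Step 1 below, $m_L\geq M_L/2$ before $S$. By Lemma~\ref{switch}, a fresh wire leaving a hub of layer $L$ is then an input with probability at most $2D'/m_L$. Its crossing increases $\tau_L$ by $1/m_L$. Hence the probability that an input is used as an exit by time $S$, while $\tau_L\leq t'$, is at most $2D't'+o(1)$.

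Together with \eqref{notrap} and the two lemmas, this bounds the probability that $\Omega$ occurs and the valve fails by $\varepsilon/3+o(1)$. Fix $J$ so that this is at most $\varepsilon/2$. The matching conditioned on $\Omega$ is the required valve.
\end{proof}

\subsection{Proof of Lemma~\ref{density}}
All estimates hold up to time $S$, with probability tending to one. We take $t_*\leq1/d$. Fix $t\leq t_*$ and $j_0\geq1$, and assume that
\begin{equation}\label{hyp}
\tau_i\leq t+o(1)\qquad\text{for all }i\geq j_0\,.
\end{equation}
This holds for $(t,j_0)=(t_*,1)$. We shall improve $t$ to $t/2$ at the cost of increasing $j_0$. Only finitely many pairs $(t,j_0)$ are used, so errors $o(1)$ can be absorbed in $t^3$. The constants implicit in $O(\cdot)$ in Steps 2--5 are of the same kind as $C$.

\smallskip
\textbf{Step 1: counting runs.}
At most $\tau_iM_i$ wires of height $i$ have been crossed away from hubs. Every visited ratchet was first entered by a wire from a hub, and every visited hub by an input or a wire from a visited ratchet. Using the case $(t_*,1)$ and the bound on $A$, we get $m_i\geq M_i/2$ for all $i\geq1$ if $t_*$ is small.

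By Lemma~\ref{switch}, each port newly revealed at a height $\geq1$ is therefore uniform, up to an error of order $n^{-1/2}$ in total variation. For fixed $L$, the number of non-initial runs is at most of order $n$. By Doob's inequality, a sum of bounded quantities over the runs beginning at these heights may be replaced by the sum of their conditional means, computed with uniform ports. The error is $o(n)$, uniformly in time. For example, let $U$ be a predictable set of unrevealed ports of height $i$. The number of non-initial runs whose first wire leads into $U$ is $\int|U|\,d\tau_i+o(n)$ for ratchet ports, and $\int|U|\,d\iota_i+o(n)$ for hub ports.

Call a non-initial run \emph{trivial} if it begins with the first visit to a unit; it then ends on leaving that unit. Call the other non-initial runs \emph{nontrivial}. The observations above give, for $i>j_0$,
\begin{equation}\label{basic}
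\begin{gathered}
\#\{\text{visited units of layer }i\}\leq Ctn_i\,,\qquad\iota_i\leq Ct\,,\\
\#\{\text{nontrivial runs beginning at height }i\}\leq Cdt^2n_i\,.
\end{gathered}
\end{equation}
For $(t,j_0)=(t_*,1)$ this also holds for $i=1$.

Let $\Phi_j$ be the total descent of the visits to ratchets of layer $j\geq1$ made by non-initial runs. A walker that has left through an output contributes $1$ if its initial run ended at height $\geq j$, and $0$ otherwise. Hence
\begin{equation}\label{flux}
|\Phi_j|\leq R+1\,.
\end{equation}
Let $\nu$ be the proportion of visited ratchets in layer $j$. By Lemma~\ref{ratchet}(i), for $j\geq2$ the trivial runs contribute to $\Phi_j/n_j$ the amount
\begin{equation}\label{triv}
\mu\int(1-\nu)\,d(\tau_j-\tau_{j-1})+o(1)\,.
\end{equation}

\smallskip
\textbf{Step 2: the first layers.}
Take $(t,j_0)=(t_*,1)$. The trivial runs descending through layer $1$ number $(\mu\tau_1+O(t_*^2))n_1$. All runs contributing negatively to $\Phi_1$ are counted by $R$. So \eqref{flux} gives $\tau_1\leq Ct_*^2$.

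For $j\geq2$, a nontrivial run contributes at least $-1$ to $\Phi_j$, and contributes negatively only if it begins below height $j$. By \eqref{basic} and the geometric growth of $n_i$, at most $R+Cdt_*^2n_j$ runs do so. Hence $\tau_j\leq\tau_{j-1}+Cdt_*^2$, and
\begin{equation}\label{first}
\tau_j\leq Cdjt_*^2\,.
\end{equation}

\smallskip
\textbf{Step 3: comparison of the processes $\tau$ and $\iota$.}
Return to \eqref{hyp}. Put $\ell(t)=3+\lceil3\log(1/t)/\log\gamma\rceil$, and let $j_0+\ell(t)\leq j\leq L$. Both $R$ and the number of wires of height at most $j_0+2$ are at most $Ct^3n_j$. Runs beginning at those heights will be included in the errors.

The first visit of a non-initial run to a ratchet is \emph{regular} if two conditions hold. The ratchet has been visited at most once before. The run begins either at that ratchet, or at a hub visited exactly once before. The \emph{remainder} of a run is its part after the regular visit, starting with the exit wire. If there is no regular visit, it is the whole run.

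Among non-initial runs, let $f_jn_j$ count the remainders going from height $\geq j$ to height $<j$, and let $u_jn_j$ count those going the other way. Put $f_{L+1}=0$. Let $v_jn_j$ be the total descent of the regular visits in layer $j$. By \eqref{flux},
\begin{equation}\label{balance}
v_j+f_j-u_j=O(t^3)\,.
\end{equation}
The runs counted by $u_j$, and those making a regular second visit in layer $j$, are nontrivial and begin at heights $\leq j$. So \eqref{basic} and \eqref{triv} give
\begin{equation}\label{order1}
|\mu(\tau_j-\tau_{j-1})+f_j|\leq Cdt^2\,,\qquad\text{and in particular}\quad f_j\leq Ct\,.
\end{equation}

Put $\omega=dt^2+f_j+f_{j+1}$, which is nondecreasing in time. At most $C\omega n_j$ initial or nontrivial runs end with a fresh wire of height $\leq j$. Indeed, the initial ones number at most $Ct^3n_j$. The nontrivial ones either begin at height $\leq j+1$ or are counted by $f_{j+1}$.

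Call a unit \emph{heavy} once it has been visited twice. A second visit belongs to an initial or nontrivial run, and ends with a fresh wire with conditional probability at least $1/C$. Applying Doob's inequality along the second visits gives
\begin{equation}\label{heavy}
\#\{\text{heavy units in layers }j_0+1,\dots,j\}\leq C\omega n_j\,.
\end{equation}
A trivial run at a hub of layer $i$ and the run following it give equal increments to $\iota_i$ and $\tau_i$, up to $Cn^{-2}$. For $i=j-1,j$, we have just bounded the number of other increments by $C\omega n_j$. With \eqref{order1}, this shows that at the present and all earlier times
\begin{equation}\label{close}
|\tau_{j-1}-\tau_j|+|\iota_{j-1}-\tau_j|+|\iota_j-\tau_j|\leq C\omega\,.
\end{equation}

\smallskip
\textbf{Step 4: regular visits.}
Let $\nu_{pq}$ be the proportion of ratchets of layer $j$ that have been visited exactly once, from $p$ to $q$. Step 1, \eqref{heavy} and \eqref{close} give
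\[
\nu_{pq}=P_1(p,q)\tau_j+O(\omega)\,.
\]
The processes $\nu$ and $\nu_{pq}$ start from zero and have total variation at most $Ct$. By summation by parts, when they are integrated against one of the processes in \eqref{close}, that process may be replaced by $\tau_j$ at a cost $O(t\omega)$. In particular, \eqref{triv} equals $\mu(\tau_j-\tau_{j-1})+O(t\omega)$.

Consider a ratchet counted by $\nu_{pq}$. Runs begin at each port $p'\neq p,q$ at rate one with respect to $\tau_i$, where $i$ is the height of $p'$. Suppose that the hub attached to $p$ has been visited only once. It then has $d-2$ fresh ports, and a walker entering by one of them proceeds to $p$ with probability $r/(r+d-3)$. So regular visits enter through $p$ at rate
\[
\frac{(d-2)r}{r+d-3}=r+O(1/d)
\]
with respect to $\iota_i$, where $i$ is the height of $p$. By \eqref{heavy}, the assumption on the hub fails for at most $Cd\omega n_j$ ratchets. Recalling \eqref{sigma}, we obtain
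\begin{equation}\label{regular}
\begin{split}
v_j&=\mu(\tau_j-\tau_{j-1})+\sum_{p\ne q}b_{pq}\int\nu_{pq}\,d\tau_j+O(t^2/d+dt\omega)\\
&=\mu(\tau_j-\tau_{j-1})+\frac\sigma2\tau_j^2+O(t^2/d+dt\omega)\,.
\end{split}
\end{equation}
The same rates and \eqref{basic} show that each layer $i\geq j_0+2$ has at most $Ct^2n_i$ regular second visits.

\smallskip
\textbf{Step 5: ascending remainders.}
Consider a run counted by $u_j$. If it has no regular visit, then its first ratchet or the hub preceding it was already heavy. Both lie in layers $\leq j$. If it has a regular visit, this is a second visit in a layer $\leq j$. The run then follows a used wire to a hub of a layer $<j$, and leaves that hub by a used wire. Either this hub was already heavy, or it had been visited exactly once. In the latter case, leaving by a used wire has conditional probability $r/(r+d-2)$. By the last sentence of Step 4, this case accounts for at most $Ct^2n_j/d$ runs.

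In all other cases, the run begins within distance two of a heavy unit in a layer $\leq j$, distance being measured along revealed wires. By \eqref{heavy}, at most $Cd^2\omega n_j$ ports above height $j_0+2$ are concerned. Step 1 gives
\begin{equation}\label{up}
u_j\leq Ct^2/d+Cd^2t\omega\,.
\end{equation}

\smallskip
\textbf{Step 6: iteration.}
Combining \eqref{balance}, \eqref{regular} and \eqref{up}, we find $C_1$, independent of $d$ and $t$, such that
\[
\mu(\tau_j-\tau_{j-1})+\frac\sigma2\tau_j^2+f_j\;\leq\;\frac{C_1t^2}d+C_1d^2t\,(dt^2+f_j+f_{j+1})\,.
\]
Recall that $\sigma>0$. Choose $d$ with $C_1/d\leq\sigma/200$, and then $t_*$ with $C_1d^3t_*\leq\sigma/200$ and $2C_1d^2t_*\leq1$. The quantity $\psi_j=\mu\tau_j-C_1d^2tf_{j+1}$ then satisfies
\[
\psi_j\leq\psi_{j-1}-\frac\sigma2\tau_j^2+\frac{\sigma t^2}{100}\,.
\]
Distinguishing whether or not $\tau_j\leq t/4$, we get
\begin{equation}\label{rec}
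\psi_j\leq\max\Big\{\frac{\mu t}4\,,\ \psi_{j-1}-\frac{\sigma t^2}{50}\Big\}\,,\qquad j_0+\ell(t)\leq j\leq L\,.
\end{equation}
By \eqref{order1}, $\mu\tau_j\leq\psi_j+Cd^2t^2$. So if $t_*$ is small, $\psi_j\leq\mu t/4$ implies $\tau_j\leq t/2$.

First take $(t,j_0)=(t_*,1)$. For small $t_*$, \eqref{first} gives $\tau_j\leq t_*/4$ for $j\leq\ell(t_*)$. Then \eqref{rec} gives $\tau_j\leq t_*/2$ for all $j$, which is the first assertion.

In general, \eqref{rec} turns \eqref{hyp} for $(t,j_0)$ into \eqref{hyp} for
\[
\big(t/2\,,\ j_0+\ell(t)+\lceil50\mu/(\sigma t)\rceil\big)\,.
\]
After finitely many iterations we have $t<t'$. Any $L$ larger than the resulting $j_0$ gives the second assertion. \qed

\appendix

\section{Proof of Proposition~\ref{log}}\label{app}

As in \cite[Section~4]{EFR}, we try to trap the walk each time it reaches unexplored territory. Let $m_k=\lfloor2c\log k\rfloor$. Let $U_k$ be the union of the balls of radius $m_k$ centred at distance $k^2$ from $o$, and let $H_k$ be its hitting time. For large $k$ these sets are disjoint, and $U_k$ separates $o$ from $U_{k+1}$.

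At time $H_k$ the walk is in one of the balls. No edge inside that ball has been crossed, and no edge leaving it has positive crossing number. The ball contains a circuit of length at most $2m_k+1$, which can be reached inside it in at most $2m_k$ steps. The walk goes there and turns around the circuit forever with conditional probability at least
\[
\Delta^{-2m_k}\prod_{i\geq0}\big(1+\Delta e^{-\beta i}\big)^{-(2m_k+1)}\;\geq\;e^{-C'(m_k+1)}\,,
\]
where $C'=C'(\beta,\Delta)$. For $c=1/(2C')$ we get $\bb P(H_{k+1}<\infty)\leq(1-e^{-C'}/k)\,\bb P(H_k<\infty)$. So the range is almost surely finite. Until it reaches the boundary of a ball around $o$, the walk agrees with the Ant RW on that ball. Large balls are not trees, so the finite case of \cite[Theorem~2.2]{EFR} gives $\bb P(\mc T)=1$.

For the last assertion, take the rooted binary tree and a large $k_0$. For every $k\geq k_0$ and every vertex of level $k-\lceil2\log_2k\rceil$, mark one of its descendants of level $k$. Replace each marked vertex by a triangle, with one of its three edges at each corner. The resulting graph has degrees at most three, and $\rad(v)=O(\log\dist(o,v))$ as $\dist(o,v)\to\infty$.

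Until it meets a triangle, the walk agrees with the Ant RW on the tree. The level of that walk increases with probability at least $2/3$ at each step, and its position is uniform given the level. The expected number of its visits to marked vertices is therefore at most a constant times $\sum_{k\geq k_0}k^{-2}$. For large $k_0$ this is less than one, and so $\bb P(\mc T)<1$. \qed

\end{document}
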